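# Ergodic properties of chains of confined hard disks driven by thermostats

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a vertical chain of $N$ hard disks. Each disk is confined to its own cell, falls in a uniform field, and collides elastically with its neighbours. The only randomness comes from two thermal walls at the ends of the chain. For every $N$, all masses, all temperatures and an arbitrarily weak field, we prove that there is a unique steady state, that it is equivalent to Lebesgue measure, and that it is approached exponentially fast in continuous time. At unequal temperatures this state carries a nonzero heat current from the hot wall to the cold one. The linear response of the current is given by the Green–Kubo formula. The main difficulty is the overheating of interior disks, which never touch a thermostat.

## 1 Introduction

Fourier's law describes the steady state of a long conductor placed between two heat baths [2]. When the particles interact by collisions, even the existence of this state is rarely known. The baths touch only a few degrees of freedom, and nothing obvious prevents a temperature difference from pumping energy into the others without bound.

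Khanin and Yarmola [12] controlled overheating for non-interacting particles moving among thermostats. Yarmola [18] treated particles that interact through one rotating disk and hit it at most once between visits to a bath. Gases with suitable soft forces were studied in [9, 10]. In all these systems every particle reaches a thermostat. Long chains with a deterministic interior are understood for certain anharmonic oscillators [5, 17], where smooth forces transmit the noise at every instant.

The collisional counterpart of an oscillator chain is a chain of locally confined hard disks. Such systems were introduced by Bunimovich, Liverani, Pellegrinotti and Suhov [3], and Gaspard and Gilbert [8] proposed them as a route to Fourier's law. Rigorous results on their heat conduction concern stochastic substitutes [15] or the limit of rare collisions [1, 16]. For example, Peng, Deng and Zou [16] obtain Fourier's law for a ball–piston chain after that limit, and leave the stationary behaviour at fixed geometry open. We know of no earlier proof that a Newtonian chain of confined hard disks of arbitrary length has a heat-conducting steady state.

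We consider a stack of rectangular cells in a uniform gravitational field, with one disk in each cell. The floor of the lowest cell and the ceiling of the highest one are thermostats. Does the energy stay bounded? Does the chain forget its initial state, and how fast? Does heat pass through it? We answer these questions at fixed geometry, for any length and any two temperatures.

As in [12], the proof ends with Harris' theorem. Both of its hypotheses come from one estimate, proved by climbing the chain. Suppose that the lowest $k$ disks have been brought almost to rest. Whatever the upper part does, disk $k+1$ soon visits its floor. If it is very fast there, a cascade of hard collisions can deliver a large energy to the bottom thermostat. If it is not, a sequence of grazing collisions can stop it, and we pass to $k+1$. Steering a chain from its boundary, cell by cell, is an idea used by Eckmann and Jacquet [4] for rotating scatterers. Here the probability of success must also be bounded below uniformly in the state of the upper part, however large its energy.

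The field plays the role of the bounded horizon in [12], and it also removes slow particles. It may be arbitrarily weak, but we do not treat zero field or the dispersing cells of [8]. Our constants depend on $N$, so the $1/N$ decay of the current remains open.

Sections 2 and 3 contain the model and the results. The potential is constructed in Section 4, minorization is proved in Section 5, and Section 6 deals with the heat current.

## 2 Settings

Fix $N\ge2$, masses $m_1,\dots,m_N>0$ and numbers $w,\ell,g>0$. Stack $N$ copies of the cell $\Gamma=[0,w]\times[0,1]$, with a vertical gap $\ell$ between consecutive copies. The centre of disk $i$ has position $q_i=(x_i,y_i)\in\Gamma$ in the $i$-th copy and velocity $v_i=(\dot x_i,\dot y_i)$. It moves with acceleration $(0,-g)$ and is reflected specularly by $\partial\Gamma$.

The disks have diameter $\sigma=\ell+\varepsilon$. Put $\rho=\sqrt{\sigma^2-\ell^2}$. Our only geometric assumption is
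$$0<\varepsilon<1/4,\qquad 8\rho<w. \tag{1}$$
For given $w$ and $\ell$ it holds for all small overlaps $\varepsilon$, and it involves no other parameter.

The vector from disk $i$ to disk $i+1$ is $r_i=q_{i+1}-q_i+(0,1+\ell)$, and we require $|r_i|\ge\sigma$. At a collision let $\mathbf n=r_i/\sigma$, and let $u=(v_i-v_{i+1})\cdot\mathbf n$ be the *closing speed*. The velocities $v_i$ and $v_{i+1}$ jump by
$$-\frac{2m_{i+1}}{m_i+m_{i+1}}\,u\mathbf n\qquad\text{and}\qquad\frac{2m_i}{m_i+m_{i+1}}\,u\mathbf n .$$
At every such collision
$$y_i\ge1-\varepsilon,\qquad y_{i+1}\le\varepsilon,\qquad |x_{i+1}-x_i|\le\rho,\qquad \mathbf n\cdot(0,1)\ge\ell/\sigma. \tag{2}$$

The floor of cell $1$ and the ceiling of cell $N$ are thermostats with inverse temperatures $\beta_1,\beta_2>0$. A disk of mass $m$ that hits thermostat $j$ leaves with an independent inward velocity, whose density is proportional to $|\dot y|e^{-\beta_jm|v|^2/2}$. We call these velocities *draws*. The sequences of bottom and top draws are denoted by $\xi$ and $\zeta$. A state at a collision carries the incoming velocities.

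The energy is $H=\sum_i m_i(|v_i|^2/2+gy_i)$. Let $E^j_t$ and $A^j_t$ be the kinetic energies emitted and absorbed by thermostat $j$ during $[0,t)$. Put $Q^j_t=E^j_t-A^j_t$, and write $E_t,A_t$ for the sums over $j$. Thus $H$ changes by $E_t-A_t$. Let $M_t$ be the number of draws used before time $t$.

A trajectory is *regular* if it has finitely many collisions in bounded time, all of them are transversal, and no disk meets a neighbour or a thermostat while taking part in another collision. Let $\Omega$ be the set of states from which the trajectory is almost surely regular. The dynamics is a strong Markov process $\Phi_t$ on $\Omega$, with transition kernels $\mathcal P_t$.

By (2), the ceiling and the upper neighbour can only decrease $\dot y_i$. Since the cell has height $1$, we obtain the following property.

**(F)** As long as a disk does not meet its lower neighbour, $\dot y+gt$ is nonincreasing between its visits to the floor. In particular it visits the floor in every closed time interval of length $t_g=\sqrt{8/g}$.

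**Lemma 1.**

(a) *For $\theta<\min(\beta_1,\beta_2)$ and $c\ge0$ there are $C,\lambda$ such that $\mathbb E_z e^{\theta E_t+cM_t}\le Ce^{\lambda t}$ for all $z$ and $t$.*

(b) *The set $\Omega$ has full Lebesgue measure.*

(c) *Let $F\ge0$ be a function of the trajectory on $[0,t]$, and let $\bar F$ be its value on the time-reversed trajectory. Then*
$$\int\mathbb E_zF\,dz=\int\mathbb E_z\big[\bar F\,e^{\beta_1Q^1_t+\beta_2Q^2_t}\big]\,dz .$$

*Proof.* (a) After a draw $v$ the same thermostat is idle for at least a time $\tau(v)>0$. At the bottom take $\tau=\min(2\dot y/g,\,1/(2\dot y))$, and at the top take $\tau=\frac12(\dot y^2+2g)^{-1/2}$. Put $f(v)=\theta m|v|^2/2+c$, and choose $\lambda$ with $\mathbb Ee^{f-\lambda\tau}\le1/2$. The $p$-th draw is used before $t$ only if $\tau_1+\dots+\tau_{p-1}\le t$. So the factor contributed by this thermostat is at most
$$1+\sum_{p\ge1}\exp\big(f_1+\dots+f_p+\lambda(t-\tau_1-\dots-\tau_{p-1})\big).$$
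Its mean is at most $1+2e^{\lambda t}\mathbb Ee^f$. The two bounds, one for each thermostat, are independent.

(b) If $\beta_1=\beta_2=\beta$, the sequence of collision states preserves the finite flux measure of $e^{-\beta H}dz$. Tangential and multiple collisions have flux zero. The flight times form a positive stationary sequence, so their sum diverges. For unequal temperatures the laws of finitely many draws are equivalent to those at equilibrium. By the proof of (a), only finitely many draws are used in bounded time.

(c) Between draws the motion is reversible and preserves Lebesgue measure, and the flux through a thermostat has density $|\dot y|$. Hence the measure $dz\prod|\dot y|\,dv$ on trajectories, with one factor for each draw, is invariant under reversal. Relative to it the process has density $e^{-\beta_1E^1_t-\beta_2E^2_t}$, times a normalizing constant for each draw. Reversal exchanges $E^j_t$ and $A^j_t$. ∎

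## 3 Results

Throughout we assume (1). The number $N\ge2$, the masses, the field $g>0$ and the temperatures are arbitrary.

**Theorem 1.** *The process $\Phi_t$ has a unique invariant probability measure $\mu$ on $\Omega$, and $\mu$ is equivalent to Lebesgue measure. For every sufficiently small $\theta>0$ the function $V=e^{\theta H}$ is $\mu$-integrable, and there are $C,c>0$ such that*
$$|\mathcal P_tf(z)-\mu(f)|\le Ce^{-ct}V(z)$$
*for all $z\in\Omega$, all $t\ge0$ and all measurable $f$ with $|f|\le V$.*

Integrating in $z$ gives the following.

**Corollary 1.** *Every initial distribution on $\Omega$ converges to $\mu$ in total variation, and does so exponentially fast if it integrates $V$. Correlations of bounded observables in the steady state decay exponentially.*

The stationary heat current is $J=t^{-1}\mathbb E_\mu Q^1_t=-t^{-1}\mathbb E_\mu Q^2_t$.

**Theorem 2.** *If $\beta_1\ne\beta_2$, then $(\beta_2-\beta_1)J>0$. The current is a real analytic function of $(\beta_1,\beta_2)$. At equilibrium, $\beta_1=\beta_2=\beta$, the limit $\Sigma^2=\lim_{t\to\infty}t^{-1}\mathbb E_\mu(Q^1_t)^2$ exists and lies in $(0,\infty)$, and*
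$$J(\beta,\beta+\delta)=\tfrac12\Sigma^2\delta+O(\delta^2).$$

**Remark.** For $\beta_1=\beta_2=\beta$, Lemma 1(c) shows that $\mu$ is the Gibbs measure, with density proportional to $e^{-\beta H}$. For $g=0$ and $N\ge3$ the conclusion of Theorem 1 is false. An interior disk at mid-height with vertical speed $\delta$ then keeps that speed for a time of order $1/\delta$.

### 3.1 Idea of Proof of Theorem 1

We use Harris' theorem in the following form.

**Theorem (Harris; see [11]).** *Let $\mathcal P$ be a Markov kernel and let $V\ge0$. Assume:*

* *Potential Condition: $\mathcal PV\le\gamma V+K$ for some $\gamma\in(0,1)$ and $K\ge0$.*
* *Minorization Condition: for some $R>2K/(1-\gamma)$, the measures $\mathcal P(z,\cdot)$ with $V(z)\le R$ dominate a common nonzero measure.*

*Then $\mathcal P$ has a unique invariant probability measure $\mu$, and $\mu(V)<\infty$. There are $C$ and $\bar\gamma<1$ such that $|\mathcal P^nf-\mu(f)|\le C\bar\gamma^n(1+V)$ whenever $|f|\le1+V$.*

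Proposition 1 below gives $\mathcal P_TV\le V/2+K$ for all large $T$, with $K$ independent of $T$. Proposition 4 gives minorization on $\{V\le5K\}$ for all large $T$. So Harris' theorem applies to some $\mathcal P_T$. Each $\mu\mathcal P_t$ is $\mathcal P_T$-invariant, and hence equals $\mu$. Intermediate times are covered by Lemma 1(a). Equivalence to Lebesgue measure is shown in Section 5.5.

## 4 Potential V

**Proposition 1.** *For every sufficiently small $\theta>0$ there are $C,c>0$ such that $V=e^{\theta H}$ satisfies $\mathcal P_tV\le Ce^{-ct}V+C$ for all $t\ge0$.*

### 4.1 Heuristics

By Lemma 1(a) the thermostats emit energy at a bounded rate. It therefore suffices to show that a very hot chain returns a large amount of energy on average. This amount need not be comparable to $H$.

A fast disk can sweep its floor so often that its lower neighbour only grazes it. Even so, if the position of the lower disk has a bounded density, the closing speed is large with high probability. By (F), nothing above can then prevent the lower disk from reaching its own floor at high speed. In this way a fast visit to the floor is handed down the chain.

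In the other direction, a very fast lower disk can graze its upper neighbour and give it a prescribed impulse while being hardly deflected itself. This lets the bottom thermostat steer any disk of bounded speed.

### 4.2 Sample paths

For $\alpha=\frac13\arccos(\ell/\sigma)$ and $h=\ell$ we have $\sin\alpha\ge\rho/(3\sigma)$ and $\sigma-h\cos\alpha<\rho^2/\sigma$. Therefore
$$\alpha<\pi/6,\qquad\sigma\cos\alpha>h,\qquad d(\alpha,h):=\frac{\sigma-h\cos\alpha}{\sin\alpha}<3\rho. \tag{3}$$
Fix an open interval $I$ of positive angles and $\eta\in(0,\varepsilon/2)$ such that (3) holds for all $\alpha\in I$ and $h\in[\ell,\ell+\eta]$.

Let $S=(3\rho,w-3\rho)$. By (1), $S$ contains two nondegenerate closed intervals $S_0,S_1$ more than $2\rho$ apart. Put $S_i=S_{i\bmod2}$. Let $o_i$ be the state of rest at height $\eta/2$ over the midpoint of $S_i$.

**Definition 1.** A disk is *low* if $y+\dot y^2/(2g)<\eta$. Disk $i$ is *parked* if $x_i\in S_i$, $\eta/4\le y_i\le3\eta/4$ and $|v_i|^2\le g\eta/4$. Let $\mathcal C_k$ be the set of states in which disk $1$ is arriving at its floor and disks $2,\dots,k$ are parked.

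Parked disks are low. The incoming velocity of disk $1$ does not affect the future, and we ignore it when speaking of convergence in $\mathcal C_k$.

**Definition 2.** A *kick* is a velocity jump $\kappa(\pm\sin\alpha,\cos\alpha)$, with $\kappa>0$ and $\alpha\in I$, applied at a height less than $\eta$. The sign $+$ requires $x>3\rho$, and the sign $-$ requires $x<w-3\rho$. A *double kick* consists of two kicks of opposite signs with no collision between them. The *data* of a kick are its time and its jump. The data of a collision between two disks are its time and the jump of the upper disk.

At least one sign is allowed everywhere. Over $S$ both are, so a double kick there approximates any jump in a fixed open cone around the upward vertical.

**Definition 3.** A *plan* for disks $i,\dots,j$ on $[t_0,t_1]$ is a regular motion of these disks alone, meeting no thermostat, in which disk $i$ also receives finitely many kicks. The kicks occur at times in $(t_0,t_1)$ and at interior points of $\Gamma$.

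We allow two exceptions for the top disk $j$. It may be inserted in a prescribed state at a time later than $t_0$. It may also slide along the floor or a side wall until it is first kicked or hit from below. That first kick or collision is then called *exceptional*. If it pushes the disk into the side wall, reflection follows at once.

The next three statements are proved in Sections 5.1–5.3, independently of the rest of this section.

**Lemma 2.** *Let $a$ be a state of one disk that is low, or descending at a height in $(0,\eta)$. Let $b$ be a low state with $x\in S$ and $y>0$. There is $T(a,b)$ such that for every $t\ge T(a,b)$ there are plans on $[0,t]$ that start at $a$, stay below height $\eta$, and end arbitrarily near $b$. Their last two kicks form a double kick. For fixed $b$, the time $T(a,b)$ can be taken bounded over parked states $a$.*

A state of disk $i$ is *clear* if it is low, $x_i\in S$, $y_i>0$, and disk $i+1$ is absent, or is above height $\varepsilon$, or satisfies $|x_{i+1}-x_i|>\rho$.

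**Lemma 3.** *Let $2\le i<N$, and let $\gamma$ be a plan for disks $i+1,\dots,j$ on $[t_0,t_1]$, possibly with no disks. Let $a$ and $b$ be states of disk $i$ that are clear at times $t_0$ and $t_1$ respectively. There are plans for disks $i,\dots,j$ with the following properties.*

(i) *The upper disks follow $\gamma$ arbitrarily closely, each kick of $\gamma$ being replaced by one collision with disk $i$.*

(ii) *Disk $i$ starts at $a$ and ends arbitrarily near $b$. Its last two kicks form a double kick and come after all these collisions.*

(iii) *The data of each non-exceptional collision in (i) depend on the data of the preceding kick of disk $i$ by a local diffeomorphism.*

**Proposition 2.** *Let $k\ge2$, and let $\gamma$ be a plan for disks $k,\dots,j$ on $[0,t_1]$. If $k\ge3$, assume that at each of the times $0$ and $t_1$ either $x_k\in S_k$ or $y_k>\varepsilon$. Start disks $1,\dots,k-1$ in any state allowed in $\mathcal C_{k-1}$. Then there are finite sequences of bottom draws for which the true motion of disks $1,\dots,j$ has the following properties.*

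(i) *Disks $k,\dots,j$ follow $\gamma$ arbitrarily closely, each kick being replaced by one collision. At time $t_1$ disk $1$ arrives at $(w/2,0)$, and disk $i$ is arbitrarily near $o_i$ for $2\le i<k$.*

(ii) *For $i\le k$, the data of each non-exceptional collision between disks $i-1$ and $i$ are a submersive function of two of the draws. Small changes of these two draws do not affect disks $i,\dots,j$ before this collision.*

These motions depend continuously on the initial data and the draws, and smoothly if no collision is exceptional. Hence (i) persists, with slightly larger errors, for all nearby initial data and for a fixed bounded open set of draws. The time $t_1$ is then replaced by a nearby stopping time at which disk $1$ hits the floor. We say that $\gamma$ is *executed* on this event. Its probability is bounded below, and it ends in $\mathcal C_{k-1}$.

### 4.3 The main estimate

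We now freeze the top draws. A pair $(z,\zeta)$ is *admissible* if the resulting trajectory is regular for almost every $\xi$. For $z\in\Omega$ this holds for almost every $\zeta$. Put $X_t=\infty$ if $\Phi$ visits $\mathcal C_N$ before time $t$, and $X_t=A_t$ otherwise. Averaging over $\xi$ only, define
$$\Lambda_K(z,\zeta)=\mathbb E\int_0^\infty e^{-t}\min(X_t,K)\,dt .$$

**Proposition 3.** *The infimum of $\Lambda_K$ over all admissible pairs tends to infinity as $K\to\infty$.*

Call a sequence of admissible pairs $(z_n,\zeta_n)$ *tame* if $\Lambda_{K_n}(z_n,\zeta_n)$ is bounded for some $K_n\to\infty$. We must show that no tame sequence exists. We pass to subsequences freely.

For a stopping time $s$, the Markov property gives
$$\Lambda_K(z,\zeta)\ge\mathbb E\big[e^{-s}\Lambda_K(\Phi_s,\zeta')\big],$$
where $\zeta'$ lists the unused top draws. The pair $(\Phi_s,\zeta')$ is almost surely admissible. This yields a selection principle.

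**(S)** Start from a tame sequence. Let $s_n$ be uniformly bounded stopping times, and let $G_n$ be events determined by time $s_n$ with probabilities bounded below. Then one can choose an outcome in each $G_n$ so that the pairs reached at the times $s_n$ form a tame sequence.

A tame sequence has *level $k$* if $z_n\in\mathcal C_k$. We may then assume that the states of disks $1,\dots,k$ converge. The *free upper motion* is the motion of disks $k+1,\dots,N$ with the lower disks removed. It is deterministic. It is also regular: with positive probability disks $1,\dots,k$ stay low for any given time, and on that event it coincides with the true motion.

#### 4.3.1 Controlling fast disks

Put $\tau_0=g^{-1/2}$.

**Lemma 4.** *For a tame sequence of level $k<N$ there is $T_0$ with the following property. Suppose that in the free upper motion disk $k+1$ hits the floor at times $t_n\to t^*<\infty$. Let $0<\tau\le\tau_0$ and $t^*>2\tau$. Let $U_n$ be the infimum of $|v_{k+1}|$ over the times in $[t_n-2\tau,t_n]$ at which $y_{k+1}<1/3$. Assume either*

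(a) *$\tau=\tau_0$ and $t^*\ge T_0$, or*

(b) *$y_{k+1}\ge1/3$ on $[0,t_n-\tau/2]$.*

*Then $U_n$ does not tend to infinity.*

*Proof.* We use induction on $k$. Suppose that $U_n\to\infty$. We may assume that $x_{k+1}(t_n)\to x^*$.

*Step 1: forcing a collision.* Since $\ell+\eta<\sigma$, we can choose $x'$ from a fixed finite subset of $(0,w)$ so that disk $k$ at $(x',1-\eta)$ would overlap disk $k+1$ at $(x^*,0)$.

Let $k\ge2$. Consider the free flight from $(w/2,\eta/2)$ at time $t^*-\tau$ to $(x',1-\eta)$ at time $t^*$. It rises throughout, because $\tau\le\tau_0$. It is produced by one kick, with a fixed angle, from a low state $b$ with $\dot y=0$ and a suitable $\dot x$.

We bring disk $k$ from its limiting state to a state near $b$ during $[0,t^*-\tau]$. In case (a) we use Lemma 2. Only finitely many $b$ occur, so $T_0$ can be chosen in advance. In case (b) we use Lemma 3 with no upper disks. In neither case can disk $k$ meet disk $k+1$ during this interval. Append the kick, and end the plan at the time $t_1$ when $y_k=1/2$. Let $G_n$ be the event that this plan is executed.

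If $k=1$, let $G_n$ be the event that disk $1$ makes low hops, reaches the floor near $w/2$ at a time near $t^*-\tau$, and is emitted near the free flight that reaches $(x',1-\eta)$ at time $t^*$. Define $t_1$ in the same way.

In both cases $\mathbb P(G_n)\ge p>0$ for large $n$. If the approximations are close enough, disks $k$ and $k+1$ must collide on $G_n$ at some time in $(t_1,t_n)$.

*Step 2: the collision is hard.* For $t\in[t_1,t_n]$, let $q(t)$ be the position that disk $k$ would have in free flight. After shrinking the set of draws, the data of its launch have a bounded density on $G_n$. This is clear for $k=1$ and follows from Proposition 2(ii) otherwise. So there is $B$, independent of $n$ and $t$, such that on $G_n$ we have $|\dot q|\le B$ and $q(t)$ has density at most $B$.

Let $r(t)$ be the vector from $q(t)$ to disk $k+1$ in the free upper motion, and put $\mathbf n=r/|r|$. The first collision is almost surely transversal. If its closing speed is less than $L$, then
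$$\liminf_{\delta\to0}\frac L\delta\int_{t_1}^{t_n}\mathbf 1\{\sigma<|r|<\sigma+\delta,\ |\dot r\cdot\mathbf n|<L\}\,dt\ge1 .$$
Fix $t$ and a small $\delta$. The indicator vanishes unless $y_{k+1}<1/3$ and $|v_{k+1}\cdot\mathbf n|\le L+B$. The position and velocity of disk $k+1$ are deterministic, and here $|v_{k+1}|\ge U_n$. Thus $\mathbf n$ lies in a set of angular measure at most $C(L+B)/U_n$, and $q(t)$ lies in a set of area at most $C\delta(L+B)/U_n$. By Fatou's lemma,
$$\mathbb P(G_n,\ \text{closing speed}<L)\le CL(L+B)/U_n .$$
Take $L_n=U_n^{1/3}$. For large $n$, the closing speed is at least $L_n$ on an event $G_n'\subset G_n$ of probability at least $p/2$. By (2), disk $k$ then leaves the collision with $\dot y_k\le B-cL_n$.

*Step 3: handing the energy down.* If $k=1$, then by (F) disk $1$ reaches the thermostat within a bounded time, and its energy there tends to infinity. This contradicts tameness.

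Let $k\ge2$. At the end of the execution disk $k$ is rising near height $1/2$. Its next collision with a disk is therefore already determined, and so is the event $G_n'$. By (S) we obtain a tame sequence of level $k-1$. In its free upper motion, disk $k$ rises from near height $1/2$ for a time bounded above and below. By (F) it then falls to the floor in time $o(1)$, with speed tending to infinity. So (b) holds at level $k-1$ for a small $\tau$, and the corresponding $U_n$ tend to infinity. This contradicts the induction hypothesis. ∎

#### 4.3.2 Controlling disks of moderate speed

**Lemma 5.** *For a tame sequence of level $k<N$ there is $T_0$ with the following property. Suppose that in the free upper motion disk $k+1$ hits the floor with bounded speed at bounded times $t_n\ge T_0$. Then there is a tame sequence of level $k+1$.*

*Proof.* We may assume that the times $t_n$ and the states of disk $k+1$ at these times converge. Choose $t^*$ slightly smaller than $\lim t_n$. Near $t_n$ the disk moves freely, so its state at $t^*$ converges to some $a$. If the limiting vertical speed at the floor is positive, $a$ is descending at a height in $(0,\eta)$. Otherwise $a$ is low. Lemma 2 gives a plan $\gamma$ on some interval $[t^*,t_1]$ that leads from $a$ to a state near $o_{k+1}$ and stays below height $\eta$.

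If $k=1$, execute $\gamma$, with disk $1$ making low hops until $t^*$.

Let $k\ge2$. Since $S_0$ and $S_1$ are more than $2\rho$ apart, one of $o_0,o_1$ is a clear state for disk $k$ at time $t^*$. Apply Lemma 3 to $\gamma$, with disk $k$ going from that state to $o_k$. On $[0,t^*]$ use Lemma 2 to bring disk $k$ from its limiting state to a state near that starting state. There are only two possible targets, so $T_0$ can be chosen in advance. Together these give a plan for disks $k$ and $k+1$, with disk $k+1$ inserted at $t^*$. Execute it.

Before $t^*$, disk $k$ cannot meet disk $k+1$. After $t^*$, disk $k+1$ cannot meet anything above it. Hence the execution has probability bounded below, whatever the remaining disks do. It ends in $\mathcal C_{k+1}$, and (S) applies. ∎

*Proof of Proposition 3.* Suppose that a tame sequence exists. By (F) and (S) there is one of level $1$. Given one of level $k<N$, take $T_0$ large enough for Lemmas 4 and 5. Consider the visits of disk $k+1$ to its floor during $[T_0,T_0+3t_g]$ in the free upper motion.

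Suppose that the least speed at these visits tends to infinity. By (F) there is a visit $t_n\in[T_0+2t_g,T_0+3t_g]$. Take any time in $[t_n-2\tau_0,t_n]$ at which $y_{k+1}<1/3$. If the disk is descending, it moves freely until its next visit. If it is ascending, then by (F) it has moved freely since its previous visit. Since $2\tau_0<t_g$, that visit lies in our interval. In either case its speed differs from the speed at the visit by at most $\sqrt g$. Thus $U_n\to\infty$, contrary to Lemma 4(a).

So along a subsequence there are visits of bounded speed, and Lemma 5 gives a tame sequence of level $k+1$. Eventually we reach level $N$. But $\Lambda_K=K$ on $\mathcal C_N$, a contradiction. ∎

### 4.4 Proof of Proposition 1

Let $\mathbf t$ be an independent exponential time of mean $1$, and put $\mathcal Rf(z)=\mathbb E_zf(\Phi_{\mathbf t})$. By Lemma 1(a) and Jensen's inequality, $\sup_z\mathbb E_ze^{\theta_0E_{\mathbf t}}<\infty$ for some $\theta_0>0$. Put $\bar E=\sup_z\mathbb E_zE_{\mathbf t}$, and use Proposition 3 to choose $K$ with $\inf\Lambda_K\ge\bar E+1$.

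Let $H_0$ bound the total energy of the parked disks in $\mathcal C_N$. If $H(z)\ge H_0+K$, a visit to $\mathcal C_N$ before time $t$ forces $A_t\ge K$. Hence $\min(X_t,K)=\min(A_t,K)$. For such $z$,
$$H(\Phi_{\mathbf t})-H(z)\le Y:=E_{\mathbf t}-\min(A_{\mathbf t},K),\qquad\mathbb E_zY\le-1 .$$
We have $|Y|\le E_{\mathbf t}+K$ and $e^{\theta Y}\le1+\theta Y+\theta^2Y^2e^{\theta|Y|}$. So for all small $\theta$, uniformly in these $z$, we get $\mathbb E_ze^{\theta Y}\le\gamma_0:=1-\theta/2$. On the remaining states $\mathcal RV$ is bounded. Thus
$$\mathcal RV\le\gamma_0V+C .$$

The function $f(t)=\mathcal P_t\mathcal RV(z)=e^t\int_t^\infty e^{-s}\mathcal P_sV(z)\,ds$ is locally absolutely continuous, and almost everywhere
$$f'=f-\mathcal P_tV(z)\le-(\gamma_0^{-1}-1)f+C .$$
Therefore $\mathcal P_t\mathcal RV\le e^{-ct}V+C$. By Lemma 1(a), $\mathcal P_1V\le C\mathcal P_sV$ for $0\le s\le1$, and so $\mathcal P_1V\le C\mathcal RV$. This proves the proposition for $t\ge1$. For $t\le1$ it follows from Lemma 1(a). ∎

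## 5 Minorization Condition

Write $\mathrm{Leb}_{\mathcal B}$ for Lebesgue measure restricted to a set $\mathcal B$.

**Proposition 4.** *There is an open ball $\mathcal B$ in phase space with the following property. For every $R$ and every sufficiently large $T$ there is $c>0$ such that $\mathcal P_T(z,\cdot)\ge c\,\mathrm{Leb}_{\mathcal B}$ whenever $z\in\Omega$ and $H(z)\le R$.*

We deduce this from Proposition 3 and the following statement, which is proved in Section 5.4.

**Proposition 5.** *There are an open ball $\mathcal B$ and a time $T_1$ with the following property. For every $T_2>T_1$ there is $c>0$ such that*
$$\mathbb P_z(\Phi_t\in\cdot\,,\ \text{no top draw is used before }t)\ge c\,\mathrm{Leb}_{\mathcal B}$$
*for all $z\in\mathcal C_N\cap\Omega$ and $t\in[T_1,T_2]$.*

*Proof of Proposition 4.* Choose $K$ with $\inf\Lambda_K\ge R+\bar E+1$, and let $s$ be the hitting time of $\mathcal C_N$. If $H(z)\le R$, then $A_t\le R+E_t$. Averaging over $\zeta$ gives
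$$R+\bar E+1\le R+\bar E+K\,\mathbb E_ze^{-s}.$$
Hence $\mathbb P_z(s\le\log2K)\ge1/(2K)$. For $T\ge T_1+\log2K$, apply Proposition 5 at time $s$. ∎

In the next two proofs we treat a double kick as a single jump. At the end it is split into two kicks so close together that, by continuity, the motion changes arbitrarily little.

### 5.1 Proof of Lemma 2

One kick makes the disk low, with positive vertical energy and $\dot x\ne0$. If the disk is already low, a small kick suffices. Otherwise we use a kick that nearly cancels $\dot y$. As $\kappa$ and $\alpha$ vary, the outgoing velocity fills an open set. We can therefore make the periods of the horizontal and vertical motions incommensurable.

The disk will then at some time be over $S$ while descending through about half its maximal height. There a double kick can reverse $\dot y$ and change $\dot x$ by any amount up to a fixed bound. This preserves the vertical energy. Repeat the operation, decreasing $|\dot x|$ and keeping the periods incommensurable, until a final jump gives $\dot x=0$. The disk now bounces vertically over a point of $S$.

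We take the final jump in the interior of the allowed cone. It can then be adjusted to work for all initial states near a given parked $a$. By compactness, the time used is bounded over parked states.

The time reversal of a plan is a plan. So $b$ can be reached from a vertical bouncing motion over some point of $S$. Since $b$ lies over $S$, the last jump can be a double kick.

It remains to join two vertical bouncing motions. Choose a height below both maxima. When the disk descends through that height, double kicks make it hop along that level, with a small horizontal velocity, to the second point. One more double kick puts it on the second vertical orbit. The number and the durations of the hops can be varied, so every sufficiently large total time occurs. ∎

### 5.2 Proof of Lemma 3

Let $s$ be a large parameter, chosen after $\gamma$. Unfold the side walls. Disk $i$ then moves in $\mathbb R\times[0,1]$, and disk $i+1$ at abscissa $x$ has images at $\pm x+2w\mathbb Z$.

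Say that disk $i$ *runs* if it is low and its horizontal speed is of order $s$. We orient the unfolding so that it runs to the right. A running disk cannot meet disk $i+1$, and it passes every abscissa modulo $2w$ within time $O(1/s)$.

*Starting.* Shortly after $t_0$, while disk $i$ is still clear, a double kick gives it velocity $(0,s)$. It reflects from the ceiling and returns without meeting disk $i+1$. At a height in $(0,\eta)$, one kick cancels $\dot y_i$. The disk now runs.

*Producing a kick.* Suppose that $\gamma$ prescribes the jump $\kappa\mathbf n$, with $\mathbf n=(\pm\sin\alpha,\cos\alpha)$, at time $t$ and position $(x,y)$. Put $h=\ell+y$ and $d=d(\alpha,h)$. Consider the tent-shaped path with slopes $\pm\tan\alpha$ whose apex is on the ceiling at abscissa $x\mp d$.

An image of disk $i+1$ at horizontal distance $D$ from the apex has distance $D\sin\alpha+h\cos\alpha$ from the line containing the nearer side of the tent. This equals $\sigma$ when $D=d$. By (3) and the sign rule for kicks, every other image has $D>d$. So the tent is tangent to the circle of radius $\sigma$ around one image, with normal $\mathbf n$, and avoids all the other circles. The point of tangency is interior to the cell, at depth $\sigma\cos\alpha-h>0$ below the ceiling.

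Within time $O(1/s)$ of $t$, the running disk crosses the rising side of the tent, modulo $2w$. Let $s'$ be its horizontal speed. Kick it there with the angle $\alpha$ and whichever sign is allowed. Up to $O(1)$ its new velocity is $(s'\pm\kappa'\sin\alpha,\kappa'\cos\alpha)$. This points to the right with slope $\tan\alpha$ if
$$\kappa'(\cos^2\alpha\mp\sin^2\alpha)=s'\sin\alpha ,$$
which has a positive solution for either sign. Call this kick the *launch*. The flight lasts $O(1/s)$. As $s\to\infty$, gravity and the motion of disk $i+1$ become negligible, and the flight converges to the tent.

Changing the launch time shifts the flight horizontally. As the flight is shifted from tangency to a small fixed penetration, the closing speed varies continuously from $0$ to a value of order $s$. So some shift gives disk $i+1$ a jump of size exactly $\kappa$. This shift tends to zero, and hence the normal tends to $\mathbf n$.

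The collision changes $v_i$ only by $O(1)$. Near the point of tangency the squared distance between the disks is convex in time, so they separate. Disk $i$ continues along the tent with error $o(1)$. When it has descended to a height in $(0,\eta)$, a kick of either sign cancels $\dot y_i$. Since $\tan\alpha<1$, the disk again runs to the right.

We are free to choose each of these stopping heights. It determines where the disk stops and its height at the next launch. A generic choice keeps both points off the walls. Treating the finitely many kicks of $\gamma$ in turn and letting $s\to\infty$, we obtain (i).

*The exceptional case.* Suppose that disk $i+1$ slides along the floor or a side wall before the kick. For nearby initial states, its reflections from that wall change its velocity arbitrarily little. So the collision still depends continuously on the data. Afterwards the disk rises from the floor.

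It may, however, reflect from the side wall immediately. If $u$ is the closing speed, the disks separate at speed $u$, and the reflection reduces this speed by $2\kappa\sin^2\alpha$. Since $\kappa<2u$ and $\alpha<\pi/6$, the reduction is less than $u$. Hence there is no second collision, and continuity is preserved.

*Finishing.* Shortly before $t_1$, let $(q',v')$ be the state on the free trajectory that leads to $b$. It is clear. When the running disk passes the abscissa of $q'$, a kick of the appropriate sign cancels $\dot x_i$. The disk flies vertically to the ceiling and back. At $q'$ a double kick gives it velocity $v'$. It is now on the required trajectory, up to a time shift $O(1/s)$. This proves (ii).

*Nondegeneracy.* Let the launch have jump $\mathbf j$. Suppose that a first-order variation $(\delta t,\delta\mathbf j)$ of its data leaves the collision data unchanged. Then the normal and the closing speed are unchanged. So at the collision time $\delta q_i=0$ and $\mathbf n\cdot\delta v_i=0$.

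First neglect gravity, and unfold the ceiling. If $\tau$ is the flight time, these equations read
$$\tau\,\delta\mathbf j-\mathbf j\,\delta t=0,\qquad\mathbf n\cdot\delta\mathbf j=0 .$$
Both $\mathbf j$ and the unfolded normal make the angle $\alpha$ with the vertical line. Thus $|\mathbf n\cdot\mathbf j|\ge|\mathbf j|\cos2\alpha>0$, and the variation vanishes. After rescaling time by $s$, the true equations are a small perturbation of this nonsingular system. This proves (iii). ∎

### 5.3 Proof of Proposition 2

Apply Lemma 3 for $i=k-1,k-2,\dots,2$, with disk $i$ going from its initial state to $o_i$. These states are clear, by the hypothesis on disk $k$ and the separation of $S_0$ and $S_1$. We obtain a plan for disks $2,\dots,j$.

Its kicks are produced by disk $1$, along tents as in Section 5.2. The launch is now a draw, made at the point where the tent meets the floor. After an arbitrarily small change of $\alpha$, neither end of the tent is at a corner. Draws can take any upward value. So a sequence of low hops takes disk $1$ from any point of the floor to any other in any prescribed positive time. We insert at least two hops before each launch, and at least two more to reach $(w/2,0)$ at time $t_1$. This gives (i).

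The draw preceding a launch of disk $1$ determines the place and time of that launch by a local diffeomorphism. Fix the time, and vary the place and the launch velocity. The nondegeneracy computation applies with $\mathbf j$ replaced by $(1,0)$, since $|\mathbf n\cdot(1,0)|=\sin\alpha\ne0$. So these two draws determine the collision with disk $2$ submersively.

A collision between disks $i-1$ and $i$ is preceded by a launch of disk $i-1$. For $i\ge3$ that launch is itself a collision with disk $i-2$. Trace these launches back to disk $1$ and compose the maps of Lemma 3(iii). This gives the submersion in (ii). Each disk in this sequence is first affected by the two draws at its launch, and its next collision with a disk is the next one in the sequence. Hence disks $i,\dots,j$ are not affected earlier. ∎

### 5.4 Acquiring density: proof of Proposition 5

Let $z^*\in\mathcal C_N$ have disk $1$ at $(w/2,0)$ and disk $i$ at $o_i$ for $i\ge2$. Take a plan from Lemma 2 that leads disk $N$ from $o_N$ to a state near $o_N$. Apply Proposition 2, starting at $z^*$. Fix a time $t^*$ during the last hop of disk $1$, so close to the end that no disk is on a wall. We claim that $\Phi_{t^*}$ is a submersive function of the draws.

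For $i\ge2$, the last two collisions of disk $i$ with disk $i-1$ come from a double kick. By Proposition 2(ii), the corresponding draws vary the data of these two collisions freely, since the draws for the second do not affect the first. The first jump moves the position of disk $i$ at the second collision in both directions, and the second jump moves its velocity. So we can vary all four final coordinates of disk $i$. The higher disks are unaffected, because disk $i$ does not meet disk $i+1$ again.

Likewise, the last two draws vary all four coordinates of disk $1$ and affect no other disk. The differential is therefore block triangular and onto.

By the inverse function theorem with parameters, there is a ball $\mathcal B$ for which the bound of Proposition 5 holds for all $z\in\mathcal C_N$ near $z^*$ and all $t$ near $t^*$.

Let $T_1=t^*+\sup_aT(a,o_N)$, where $a$ runs over the parked states of disk $N$. Take $z\in\mathcal C_N$ and $t\in[T_1,T_2]$. By Lemma 2 and Proposition 2, the process reaches that neighbourhood of $z^*$ at a stopping time near $t-t^*$. The probability of this is bounded below on a neighbourhood of $(z,t)$. The set of pairs $(z,t)$ is compact, so the strong Markov property gives a uniform bound. On all these paths disk $N$ stays away from its ceiling. ∎

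### 5.5 Equivalence to Lebesgue measure

By Lemma 1(c), $\mathcal P_t$ preserves absolute continuity. Absolutely continuous initial distributions converge to $\mu$ in total variation, so $\mu$ is absolutely continuous.

Conversely, suppose that $\mu(D)=0$. Then for some $z$ we have $\mathcal P_n(z,D)=0$ for all integers $n\ge1$. The same holds at equal temperatures, because the laws of the process on a finite time interval are equivalent. Letting $n\to\infty$, we see that $D$ has Gibbs measure zero. This completes the proof of Theorem 1. ∎

## 6 Heat current: proof of Theorem 2

We obtain the sign of the current from entropy production, as was done for oscillators in [6]. The derivation of the Green–Kubo formula from a fluctuation symmetry follows [7, 14]. Fix $T\ge T_1+1$.

**Lemma 6.** *There is no measurable real function $f$ such that $Q^2_T=f(\Phi_T)-f(\Phi_0)$ holds $\mathbb P_\mu$-almost surely.*

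*Proof.* Suppose that $f$ exists. A set of states of positive measure enters $\mathcal C_N$ within time $1$ without using a draw. Choose such a state $z$ from which the identity holds almost surely. By Proposition 5, $f=f(z)$ almost everywhere on $\mathcal B$. Hence $Q^2_{nT}=0$ almost surely on the event $\{\Phi_0\in\mathcal B,\ \Phi_{nT}\in\mathcal B\}$.

Since $\mu$ is equivalent to Lebesgue measure and the process is mixing, almost every trajectory hits the top thermostat and has $\Phi_{nT}\in\mathcal B$ infinitely often. So with positive probability the first $p$ energy exchanges at the top sum to zero for some $p\ge1$. This is impossible, because the energy of the $p$-th draw has a density and is independent of the past. ∎

### 6.1 Sign of the current

Let $\phi>0$ be the density of $\mu$, and put
$$Y=\log\phi(\Phi_T)-\log\phi(\Phi_0)+\beta_1Q^1_T+\beta_2Q^2_T .$$
Lemma 1(c), with $\bar F=\phi(\Phi_T)$, gives $\mathbb E_\mu e^Y=1$. The variables $Q^j_T$ are integrable, since $|Q^j_T|\le H(\Phi_0)+E_T$. So the increment of $\log\phi$ has an integrable positive part.

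Truncate $\log\phi$ at $\pm L$. By stationarity, the positive and negative parts of the truncated increment have equal means. Both increase with $L$. Hence the increment itself is integrable, with mean zero.

Jensen's inequality now gives $(\beta_1-\beta_2)JT=\mathbb E_\mu Y\le0$, with equality only if $Y=0$ almost surely. In that case $(\beta_1-\beta_2)Q^2_T$ is the increment of $\log\phi+\beta_1H$. For $\beta_1\ne\beta_2$ this contradicts Lemma 6.

### 6.2 Linear response

Take $3\theta<\min(\beta_1,\beta_2)$. On the space of functions with $\sup|f|/V<\infty$, consider the operators
$$\mathcal Lf(z)=\mathbb E_z\big[e^{\lambda Q^1_T}f(\Phi_T)\big].$$
For complex $|\lambda|\le\theta$ we have $|e^{\lambda Q^1_T}|\,V(\Phi_T)\le e^{2\theta E_T}V(z)$. Changing $\beta_j$ to $\beta_j'$ inserts the likelihood ratio $e^{-(\beta_j'-\beta_j)E^j_T}$, times a factor $(\beta_j'/\beta_j)^{3/2}$ for each draw at thermostat $j$. By Lemma 1(a), $\mathcal L$ is therefore a locally bounded analytic family in $(\lambda,\beta_1,\beta_2)$.

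At $\lambda=0$, Theorem 1 shows that $1$ is a simple eigenvalue and that the rest of the spectrum lies in a smaller disk. An isolated simple eigenvalue and its projection persist analytically under analytic perturbations [13, Ch. VII]. Write this eigenvalue as $e^{T\psi(\lambda)}$. Differentiating $\log\mu(\mathcal L^n1)$ at $\lambda=0$ gives
$$\psi'(0)=J,\qquad\psi''(0)=\lim_{t\to\infty}t^{-1}\operatorname{Var}_\mu Q^1_t .$$
In particular $J$ is analytic and $\Sigma^2$ is finite.

Let $D=\{H\le1\}$. For small real $\lambda$, the number $\psi(\lambda)$ is the exponential growth rate of
$$\int_D\mathbb E_z\big[e^{\lambda Q^1_t}\mathbf 1_D(\Phi_t)\big]\,dz$$
along $t\in T\mathbb N$. On these trajectories $|Q^1_t+Q^2_t|\le1$. So near equilibrium Lemma 1(c) gives
$$\psi(\lambda)=\psi(\beta_1-\beta_2-\lambda).$$
Put $\beta_1=\beta$, $\beta_2=\beta+\delta$ and $\lambda=0$. Then
$$0=\psi(-\delta)=-\delta J+\tfrac12\delta^2\Sigma^2+O(\delta^3),$$
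which is the stated formula.

It remains to show that $\Sigma^2>0$. At equilibrium $J=0$, so the series $\chi(z)=\sum_{n\ge0}\mathbb E_z(Q^1_{(n+1)T}-Q^1_{nT})$ converges by Theorem 1. It satisfies $|\chi|\le CV$, and hence lies in $L^2(\mu)$. The process $Q^1_{nT}+\chi(\Phi_{nT})$ is a martingale whose increments have variance $T\Sigma^2$. If $\Sigma^2=0$, then $Q^2_T$ is the increment of $H+\chi$, contrary to Lemma 6. ∎
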